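# The Optimal Query Complexity of Clustering with Side Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set of $n$ items is split into $k$ hidden clusters. An oracle (the crowd) tells us whether two items belong together. A machine also supplies a similarity matrix, with entries drawn from $f_+$ inside clusters and from $f_-$ across them. Mazumdar and Saha showed that, for large $n$, the number of queries needed lies between $\Omega(k^2/h)$ and $O(k^2\log n/h)$, where $h$ is the squared Hellinger distance between $f_+$ and $f_-$. We determine this number up to a constant factor, for arbitrary distributions and every error probability $\delta\ge0$, whenever $k\geq3$ and $h,\delta,k/n$ are bounded away from $1$.

For bounded likelihood ratios and large $n$, the answer is $\Theta\big(\frac kh(k+\log\frac1{h\delta})\big)$, which does not depend on $n$. With zero error it is $\Theta(n+k^2/h)$. Neither earlier bound is therefore tight in general. On a fixed alphabet, both rates are attained in polynomial time without knowledge of $k$, $f_+$ or $f_-$.

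## 1 Introduction

Let $V=[n]$ be partitioned into unknown clusters $V_1,\dots,V_k$. We wish to find the partition by adaptively asking an oracle whether two vertices lie in the same cluster. Before asking anything, we see a matrix $W=(w_{u,v})$ of similarities, with one independent entry for each pair. An entry has law $f_+$ if its endpoints share a cluster, and law $f_-$ otherwise. How many queries are needed?

Mazumdar and Saha [1] introduced this problem as a model of crowdsourced entity resolution. The vertices are records, a cluster consists of the records describing one entity, and each query is a paid task for a human. Without $W$, the cost is $\Theta(nk)$. With $W$, they proved a lower bound of $\Omega(k^2/\Delta)$, where $\Delta=D(f_+\|f_-)+D(f_-\|f_+)$ is the symmetrized Kullback–Leibler divergence. For mass functions bounded below by a constant, they gave a Monte Carlo algorithm with $O(k^2\log n/\Delta)$ queries and a Las Vegas algorithm with $O(n\log n+k^2\log n/\Delta)$ queries. Their later paper [2] replaced $\Delta$ by the squared Hellinger distance $h$ and allowed arbitrary unknown distributions on a fixed alphabet. The logarithmic gaps remained.

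We close these gaps. The complexity is a sum of two costs. *Finding* the right cluster for each vertex costs $k^2/h$ in total, with no logarithm. *Confirming* memberships, until the clusters are large enough for $W$ to be trusted, has a cost linear in $k$. Only the second cost depends on the error probability, and it is governed by a different divergence.

### 1.1 Related Work

To our knowledge, the bounds of [2] are the best previously known for this problem. Trying the existing clusters in order of decreasing similarity is a heuristic of Vesdapunt, Bellare and Dalvi [3], analyzed in [4]. Our algorithms follow this pattern with a different score. They also use the idea from [1] of trusting $W$ once a cluster is large, here through a threshold in the style of Wald's sequential test [5].

Several neighboring models have been studied. Gadde et al. [6] and Basu et al. [7] add label queries and noisy neighborhood queries, respectively, to the stochastic block model. Xia and Huang [8] obtain tight bounds in a wide range for a faulty oracle without side information. Pensia, Jog and Loh [9] characterize the sample complexity of binary hypothesis testing by Hellinger divergences whose order depends on the target error. The same family of divergences appears in our second cost.

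### 1.2 Results and Techniques

**Problem (Crowd-Cluster with perfect oracle and side information).** Given $W$ and the oracle, output the partition, with error probability at most $\delta$ on every input. The cost is the expected number of queries on the worst partition into $k$ clusters. Let $Q^*$ be the optimal cost for randomized algorithms that know $k$, $f_+$ and $f_-$.

We regard $f_+\ne f_-$ as densities with respect to a common measure. For $0<\alpha<1$, put
$$H_\alpha=1-\int f_+^{1-\alpha}f_-^{\alpha},\qquad h=H_{1/2},\qquad H_0=\lim_{\alpha\downarrow0}H_\alpha=\int_{\{f_-=0\}}f_+ .$$
We show that $Q^*$ has the order of
$$\boxed{\ \Phi=\min\Big\{nk,\frac{k^2}{h}\Big\}+\min\Big\{n,\frac{k}{H_{1/\lambda}}\Big\},\qquad \lambda=2+\ln\frac1{h\delta}.\ }$$
For $\delta=0$ we read $\lambda=\infty$ and $1/\lambda=0$. We also read $k/0=\infty$.

#### 1.2.1 Lower Bounds

**Theorem 1.** For every $\theta\in(0,1)$ there is $c_\theta>0$ such that $1+Q^*\ge c_\theta\Phi$ whenever $k\ge3$ and $h,\delta,k/n\le\theta$. (Proof in Sec. 4.1.)

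None of these restrictions can be dropped. No queries are needed if $h=1$, $\delta=1$ or $k=n$. For $k=2$, maximum likelihood on $W$ alone errs with probability at most $\sum_{1\le j\le n/2}\binom nj(1-h)^{j(n-j)}$, which tends to $0$ as $n$ grows.

The first term of $\Phi$ appears in [2] for $h\le1/18$, large $k$ and small error. We extend it to the full range. The second term is new. Its hard input has one small cluster, into which every other vertex moves with a tiny probability. An algorithm that leaves many vertices unqueried is then too likely to miss a move.

#### 1.2.2 Upper Bounds

**Theorem 2 (Known distributions).** For all $f_+\ne f_-$ and $\delta\in[0,1)$, there is a deterministic algorithm that does not know $k$, errs with probability at most $\delta$, and makes $O(\Phi)$ queries in expectation. Given the ratios $f_+(w_{u,v})/f_-(w_{u,v})$, it runs in polynomial time. (Proof in Sec. 4.2.)

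Thus $1+Q^*=\Theta(\Phi)$ throughout the range of Theorem 1.

The main observation is as follows. When clusters are ranked by likelihood ratio, a wrong cluster beats the right one with probability at most $(1-h)^s$, where $s$ is the *sum* of their current sizes. For a fixed pair of clusters, each value of $s$ occurs at most once. A geometric series therefore replaces the union bound over $n$ vertices, in both the query count and the error probability.

**Theorem 3 (Unknown distributions).** Suppose the similarities take at most $q$ values. There are polynomial-time algorithms, knowing none of $k,f_+,f_-$, with the following guarantees. (Proof in Sec. 5.)

1. A Las Vegas algorithm is always correct and makes at most $\min\{nk,\ n+O(k(k+q)/h)\}$ queries in expectation.
2. Given $\delta\in(0,1)$, a Monte Carlo algorithm errs with probability at most $\delta$, and its expected number of queries is
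$$O\Big(\min\Big\{nk,\frac{k(k+q)}h\Big\}+\min\Big\{n,\frac{k\lambda}h\Big\}\Big).$$

The constants in Theorems 2 and 3 are absolute. In the setting of [1], our results combine as follows.

**Corollary 1.** Let $f_+\neq f_-$ be mass functions with all values at least a constant $\epsilon>0$. Let $3\le k\le n/2$ and $0\le\delta\le1/2$. Then $\Delta=\Theta(h)$ and
$$1+Q^*=\Theta\big(\min\{nk,k^2/h\}+\min\{n,k\lambda/h\}\big).$$
This order is attained without knowledge of $k,f_+,f_-$. (Proof in Sec. 5.)

For $n\ge k\log n/h$, the corollary compares with earlier work as follows.

| Error | Lower bound [1, 2] | Upper bound [1, 2] | True order |
|---|---|---|---|
| $0$ | $n+k^2/h$ | $n\log n+k^2\log n/h$ | $n+k^2/h$ |
| $n^{-\Theta(1)}$ | $k^2/h$ | $k^2\log n/h$ | $k(k+\log n)/h$ |
| small constant | $k^2/h$ | $k^2\log n/h$ | $k(k+\log\frac1h)/h$ |

For general distributions, $h$ alone does not determine the answer. Take $f_+=\mathrm{Bernoulli}(p)$ and $f_-=\mathrm{Bernoulli}(0)$ with $p\le1/2$. Then $\Phi=O(k^2/p)$ even for $\delta=0$. Exchanging the two laws preserves $h$ but adds a term of order $\min\{n,k\lambda/p\}$.

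The bounds of Theorem 3 are $O(\Phi)$ whenever $q=O(k)$ and $D(f_+\|f_-)=O(h)$. We do not determine the price of not knowing the distributions outside that range. We also do not treat the faulty oracle of [1].

## 2 Organization of the remaining paper

Section 3 collects the inequalities we use. Section 4 proves the matching bounds for known distributions. Section 5 shows how to learn a suitable score while clustering.

## 3 Information Theory Toolbox

Comparison with an integral gives, for $x\ge0$ and $c>0$,
$$\sum_{s\ge1}\min\{1,e^{x-cs}\}\le\frac{x+1}{c}.\tag{1}$$

**Lemma 1.** If $0<\alpha\le\beta\le1/2$, then $H_\beta\le(\beta/\alpha)H_\alpha$ and
$$2\alpha h\le H_\alpha\le\min\{2h,\ \alpha D(f_+\|f_-)\}.$$

*Proof.* The function $\alpha\mapsto H_\alpha$ is concave and nonnegative on $(0,1)$. Hence $H_\alpha/\alpha$ is nonincreasing and $H_\alpha/(1-\alpha)$ is nondecreasing. Finally, Jensen's inequality gives $1-H_\alpha\ge e^{-\alpha D(f_+\|f_-)}$. ∎

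**Lemma 2.** Let $P_+$ and $P_-$ be product laws that agree except in $s$ coordinates $X_1,\dots,X_s$, where they have marginals $f_+$ and $f_-$ respectively. Let $L=\prod_{i\le s}f_+(X_i)/f_-(X_i)$.

(a) Every event $A$ satisfies $(1-h)^s\le\sqrt{P_-(A)}+\sqrt{P_+(A^c)}$.

(b) For $t>0$, we have $\sqrt{P_-(L\ge t)}\ge(1-h)^s-\sqrt t$.

(c) For $0<\beta\le1/10$, we have $P_+(L>e^{1/(4\beta)})\le10sH_\beta$.

*Proof.* For (a), split $\int\sqrt{dP_+dP_-}=(1-h)^s$ over $A$ and $A^c$, and apply Cauchy–Schwarz. Part (b) follows because $P_+(L<t)\le t$.

For (c), the variable $1-\beta+\beta L^{-1}-L^{-\beta}$ is nonnegative by the weighted AM–GM inequality. Its $P_+$-mean is at most $1-(1-H_\beta)^s\le sH_\beta$. On the event in question it exceeds $0.9-e^{-1/4}>0.1$. Apply Markov's inequality. ∎

**Definition (Root vector).** Consider a list of $s$ symbols from an alphabet of size $q$, with empirical distribution $\hat p$. Its *root vector* is the Euclidean unit vector $\sqrt{\hat p}\in\mathbb R^q$. If the list is an i.i.d. sample from $p$, its *deviation* is $Z=s\|\sqrt{\hat p}-\sqrt p\|^2$. An empty sample has deviation $0$.

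**Lemma 3.** The deviations of two independent samples satisfy $\Pr(Z+Z'\ge y)\le e^{2q-y/2}$.

*Proof.* Agrawal [10, Theorem 1.3] proves that $\mathbb E e^{tD(\hat p\|p)}\le(1-t/s)^{-(q-1)}$ for $0\le t<s$. Since $\|\sqrt{\hat p}-\sqrt p\|^2\le D(\hat p\|p)$, taking $t=s/2$ gives $\mathbb Ee^{Z/2}\le2^{q-1}$. Apply Markov's inequality to $e^{(Z+Z')/2}$. ∎

## 4 Crowd-Cluster with Perfect Oracle

### 4.1 Lower Bound

In this subsection the hypotheses of Theorem 1 are in force, and constants may depend on $\theta$. Put $\sigma=1-\theta$ and $\kappa=\sigma^{1+1/\theta}$. Since $(1-h)^{1/h}$ decreases in $h$,
$$(1-h)^{1+1/h}\ge\kappa.\tag{2}$$

#### The cost of finding

A *block* has $r$ clusters, each containing one known *anchor* vertex. It also has $N$ *free* vertices, which join independent, uniformly random clusters. The next lemma uses a comparison with a null hypothesis, as in [1, 2].

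**Lemma 4.** Let $r\ge8/\kappa^2$ and $1\le N\le r/h$. An algorithm making at most $Q_0=\kappa^4Nr/128$ queries fails to recover the block with probability at least $\kappa^2/8$.

*Proof.* We may assume that, for each $W$, the algorithm is a deterministic decision tree. Put $t=\kappa^2r/8\ge1$. Fix a free vertex $v$ and the memberships of all other vertices. Let $s_j$ be the size of cluster $j$ without $v$. The average of the $s_j$ is at most $1+1/h$. Let $P_j$ be the law of $W$ when $v$ joins cluster $j$, and let $P_0$ be its law when every entry at $v$ has law $f_-$.

In the *null run* on $W$, all queries involving $v$ are answered negatively and all others truthfully. Let $J(W)$ consist of the clusters with which $v$ is compared in its first $\lfloor t\rfloor$ queries in this run, together with the cluster output for $v$. Then $|J|\le2t$, so
$$\frac1r\sum_jP_0(j\in J)\le\frac{\kappa^2}4.$$
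Lemma 2(a) gives $(1-h)^{s_j}\le\sqrt{P_0(j\in J)}+\sqrt{P_j(j\notin J)}$. Averaging over $j$, and using Jensen's inequality and (2), we get
$$\kappa\le\frac\kappa2+\Big(\frac1r\sum_jP_j(j\notin J)\Big)^{1/2}.$$

Suppose $v$ lies in a cluster $j\notin J$. The real run follows the null run until it compares $v$ with cluster $j$. So it either queries $v$ more than $t$ times or misplaces $v$. Therefore
$$\Pr(v\text{ is queried more than }t\text{ times})+\Pr(\text{failure})\ge\kappa^2/4.$$
Averaged over the free vertices, the first probability is at most $2Q_0/(Nt)=\kappa^2/8$. ∎

We amplify this failure probability with a standard direct product argument for decision trees (cf. [11]).

**Lemma 5.** There is a constant $k_0$ such that $Q^*=\Omega(\min\{nk,k^2/h\})$ for $k\ge k_0$.

*Proof.* Choose a constant $g$ with $(1-\kappa^2/8)^g\le\sigma/2$. Take $g$ independent blocks with
$$r=\lfloor(k-1)/g\rfloor,\qquad N=\lfloor\min\{r/h,(n-k)/g\}\rfloor.$$
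Split the remaining vertices into $k-gr$ clusters in a fixed way. Recall that $n-k\ge\sigma n$. For large $k$, Lemma 4 applies and $Q_0=\Omega(\min\{nk,k^2/h\})$.

Fix the algorithm's coins and stop it after $\lfloor Q_0\rfloor$ queries. Only queries inside a block are informative, so the blocks remain independent given $W$ and the answers.

Give each block an allowance of $\lfloor Q_0\rfloor$ queries. Let $\phi_b$ be the best conditional probability of recovering block $b$, given the current information and using what remains of its allowance. A query in block $b$ does not increase $\phi_b$ in conditional expectation, and it leaves the other values unchanged. Hence $\prod_b\phi_b$ is a supermartingale.

Initially the factors are independent, so the product has mean at most $\sigma/2$ by Lemma 4. At the end, the product bounds the conditional probability of success. Thus the stopped algorithm succeeds with probability at most $\sigma/2$. The original algorithm succeeds with probability at least $\sigma$, so it makes more than $Q_0$ queries with probability at least $\sigma/2$. ∎

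#### The cost of confirming

**Lemma 6.** Let $\delta>0$ and $M=\min\{n/k,\,1/H_{1/\lambda}\}$. There is a constant $M_0$ such that $Q^*=\Omega(kM)$ for $M\ge M_0$.

*Proof.* Define the constants $\kappa_1=\kappa^{8/\sigma}$, $c=\kappa_1^2/48$ and $\varepsilon=c\sigma/80$. Set
$$m=\lfloor\varepsilon M\rfloor,\quad N=(k-2)m,\quad\nu=\min\{N/2,1/h\},\quad\lambda'=2+\ln(\nu/\delta)\le\lambda.$$
Lemma 1 gives $M\le\lambda/(2h)\le\lambda e^\lambda$. Also $\lambda'\ge\min\{\lambda,\ln(N/2)\}$. So, by the choice of $M_0$, we may assume that $m$, $N$, $\lambda$ and $\lambda'$ exceed any given constant.

We first check that
$$mH_{1/\lambda'}\le2\varepsilon.\tag{3}$$
If $Nh\le\varepsilon$, this follows from $H_{1/\lambda'}\le2h$. Otherwise $\nu\ge\varepsilon/(2h)$, so $\lambda'\ge\lambda-\ln(2/\varepsilon)\ge\lambda/2$. Lemma 1 then gives $H_{1/\lambda'}\le2H_{1/\lambda}\le2/M$.

*The input.* Start with $k-2$ *home* clusters, each consisting of an anchor and $m$ free vertices. A further cluster $V_0$ initially contains only its anchor. The remaining vertices form the last cluster, which is nonempty because $N\le\varepsilon n\le n-k$. Now each free vertex independently moves to $V_0$ with probability $\pi=\nu/N\le1/2$. Let $z$ be the set of vertices that move. There are always exactly $k$ clusters.

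For a free vertex $v\notin z$, let $L_0(v)$ be the product of $f_+(w_{u,v})/f_-(w_{u,v})$ over $u\in V_0$. Let $L_1(v)$ be the same product over the other members of its own cluster, of which there are at most $m$. Call $v$ *ambiguous* if
$$L_0(v)\ge e^{-\lambda'/4}\qquad\text{and}\qquad L_1(v)\le e^{\lambda'/4}.$$

*Many vertices are ambiguous.* By Markov's inequality, $|V_0|\le1+8/(\sigma h)$ with probability at least $1-\sigma/8$. In that case $(1-h)^{|V_0|}\ge\kappa_1$ by (2). Given such a $z$, the first condition holds independently for the different $v\notin z$. By Lemma 2(b), each has probability at least $(\kappa_1-e^{-\lambda'/8})^2\ge12c$.

By Chebyshev's inequality, apart from an event of probability $O(1/N)$, at least $N/3$ free vertices stay home and at least $3cN$ of them satisfy the first condition. The total failure probability so far is at most $\sigma/4$.

By Lemma 2(c) and (3), each vertex that stays home violates the second condition with probability at most $20\varepsilon$. So more than $cN$ violate it with probability at most $20\varepsilon/c=\sigma/4$. Altogether, at least $2cN$ vertices are ambiguous with probability at least $1-\sigma/2$.

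Suppose an algorithm with error at most $\delta$ makes at most $c\sigma N/8$ queries in expectation. It touches more than $cN$ vertices with probability at most $\sigma/4$, and it is correct with probability at least $\sigma$. Hence
$$\Pr(\text{the output is correct and at least }cN\text{ ambiguous vertices are never queried})\ge\sigma/4.\tag{4}$$

*Unqueried ambiguous vertices force errors.* Fix the coins, and let $p(z,W)$ be the joint density of $z$ and $W$. For a free $v\notin z$, let $A_{z,v}$ be the set of matrices $W$ such that, when the truth is $z$, the algorithm outputs $z$, never queries $v$, and $v$ is ambiguous.

If $W\in A_{z,v}$ and the truth is $z\cup\{v\}$, the run is unchanged, so its output is wrong. Moreover, on $A_{z,v}$, wherever $p(z,W)>0$,
$$\frac{p(z\cup\{v\},W)}{p(z,W)}=\frac{\pi}{1-\pi}\cdot\frac{L_0(v)}{L_1(v)}\ge\pi e^{-\lambda'/2}.$$
For a fixed truth $z'$, the sets $A_{z'\setminus\{v\},v}$ with $v\in z'$ are disjoint, because they lead to different outputs. The error probability is therefore at least
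$$\sum_z\sum_{v\notin z}\int_{A_{z,v}}p(z\cup\{v\},W)\ \ge\ \pi e^{-\lambda'/2}\sum_z\sum_{v\notin z}\int_{A_{z,v}}p(z,W).$$
Average over the coins and apply (4). Since $\pi N=\nu=\delta e^{\lambda'-2}$, we obtain
$$\delta\ge\pi e^{-\lambda'/2}\cdot\frac{\sigma cN}4=\frac{\sigma c}4\,e^{\lambda'/2-2}\,\delta.$$
This is false for large $\lambda'$. Thus $Q^*\ge c\sigma N/8=\Omega(kM)$. ∎

*Proof of Theorem 1.* First let $\delta>0$. Write $\Phi=\Phi_1+kM$, where $\Phi_1=\min\{nk,k^2/h\}$. By Lemma 1, $k\le\Phi_1\le2k^2M$.

If $k\ge k_0$ and $M\ge M_0$, combine Lemmas 5 and 6. If only $k\ge k_0$ holds, then $\Phi=O(\Phi_1)$ and Lemma 5 suffices. If only $M\ge M_0$ holds, then $\Phi=O(kM)$ and Lemma 6 suffices. If neither holds, then $\Phi=O(1)$.

A zero-error algorithm is admissible for every $\delta>0$, so the case $\delta=0$ follows by letting $\delta\downarrow0$. ∎

### 4.2 Upper Bound

We work with a general score, so that the analysis can be reused in Section 5.

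**Definition (Separating score).** Let $0<\gamma\le1$. A function $\psi$ with values in $[-\infty,\infty]$ is *$\gamma$-separating* if
$$\mathbb E_{f_+}e^{-\psi}\le1-\gamma\qquad\text{and}\qquad\mathbb E_{f_-}e^{\psi}\le1-\gamma.$$

In particular, $\frac12\ln(f_+/f_-)$ is $h$-separating. We call the first vertex placed in a cluster its *founder*.

**Algorithm 1: Scan$(\psi,\gamma,\delta)$.** Put
$$\Lambda=2+\ln\frac1{\gamma\delta},\qquad\tau_\ell=4(\Lambda+\ell),\qquad B_\ell=12\ell(\Lambda+\ell)/\gamma.$$
Below, $\ell$ is the current number of clusters. For $v=1,\dots,n$:

1. Sort the current clusters $C$ by decreasing score $\sum_{u\in C}\psi(w_{u,v})$. An undefined sum counts as $0$.
2. If the top score is at least $\tau_\ell$, put $v$ in that cluster without a query.
3. Otherwise, query $v$ against the founders in the sorted order, and put it in the first cluster that answers positively. If there is none, $v$ founds a new cluster.
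4. If the total number of queries now exceeds $B_\ell$, halt and output the single cluster $V$.

For $\delta=0$ we take $\tau_\ell=B_\ell=\infty$. Step 4 serves only to limit the cost of runs that have already gone wrong.

Founders always lie in distinct true clusters. Hence $\ell\le k$, and for any $\psi$,
$$\text{every run makes at most }\min\{nk,\,B_k+k\}\text{ queries.}\tag{5}$$

**Lemma 7.** If $\psi$ is $\gamma$-separating and $0<\delta<1$, then Scan errs with probability at most $\delta$.

*Proof.* Number the true clusters in order of their least elements. The *ideal step* at $v$ consists of steps 1–3, started from the true clustering of $[v-1]$. It depends only on the entries $w_{u,v}$ with $u<v$, so the ideal steps are independent.

Let $v\in V_i$. Write $s_j=|V_j\cap[v-1]|$, let $S_j$ be the score of this set, and let $\ell(v)$ be the number of nonempty such sets. An empty set has score $0$. For $j\ne i$ with $s_j\ge1$, call $(v,j)$ a *comparison* between $V_i$ and $V_j$, of *size* $s=s_i+s_j$. Markov's inequality, applied to $e^{S_j-S_i}$, $e^{S_j}$ and $e^{-S_i}$, gives
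$$\Pr(S_j\ge S_i)\le(1-\gamma)^s,\qquad\Pr(S_j\ge\tau)\le e^{-\tau},\qquad\Pr(S_i<\tau)\le e^{\tau-\gamma s_i}.\tag{6}$$
The comparisons between two fixed clusters have distinct sizes, since $s$ counts the earlier vertices in their union.

*Mistakes.* If the ideal step wrongly puts $v$ in cluster $j$, then $S_j\ge\tau_{\ell(v)}$ and $S_j\ge S_i$. There are $\ell$ pairs of clusters with $\max\{i,j\}=\ell+1$, and all their comparisons have $\ell(v)\ge\ell$. Taking the geometric mean of the first two bounds in (6),
$$\Pr(\text{some ideal step errs})\le\sum_{\ell\ge1}\ell\sum_{s\ge1}e^{-\tau_\ell/2-\gamma s/2}\le\frac{2e^{-2\Lambda}}\gamma\sum_{\ell\ge1}\ell e^{-2\ell}\le e^{-\Lambda}.\tag{7}$$

*Queries.* Call a comparison *inverted* if $s_i=0$ or $S_j\ge S_i$. Let $X_v$ count the inverted comparisons at $v$. Let $I_v$ indicate the event that $s_i\ge1$ and $S_i<\tau_{\ell(v)}$. The ideal step receives at most $X_v$ negative answers and at most $I_v$ positive answers. Also $X_v+I_v\le\ell(v)$.

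Each pair of clusters has exactly one comparison with $s_i=0$. So its expected number of inverted comparisons is at most
$$1+\sum_{s\ge2}(1-\gamma)^s\le1/\gamma.\tag{8}$$
Let $T_\ell$ be the sum of $X_v+I_v$ over the longest prefix of $V$ that meets only $\ell$ clusters. By (8), (6) and (1),
$$\mathbb ET_\ell\le\binom\ell2\frac1\gamma+\frac{\ell(\tau_\ell+1)}\gamma\le\frac{5\ell(\Lambda+\ell)}\gamma.$$
The summands are independent and lie in $[0,\ell]$. Since $e^x\le1+2x$ on $[0,1]$, we have $\mathbb Ee^{T_\ell/\ell}\le e^{2\mathbb ET_\ell/\ell}$. Hence $\Pr(T_\ell>B_\ell)\le e^{-2(\Lambda+\ell)}$, and these probabilities sum to at most $e^{-\Lambda}$.

If no ideal step errs and every $T_\ell\le B_\ell$, then by induction Scan performs exactly the ideal steps and does not halt early. Its error probability is thus at most $2e^{-\Lambda}\le\delta$. ∎

*Proof of Theorem 2.* Run Scan with $\psi=\frac12\ln(f_+/f_-)$ and $\gamma=h$, so that $\Lambda=\lambda$.

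First let $\delta>0$. Correctness is Lemma 7. Put $\alpha=1/\lambda$. Since $\mathbb E_{f_+}e^{-2\alpha\psi}=1-H_\alpha$, Markov's inequality gives $\Pr(I_v=1)\le e^{2\alpha\tau_k-H_\alpha s_i}$. By (1) and Lemma 1,
$$\mathbb E\sum_vI_v\le\frac{k(2\alpha\tau_k+1)}{H_\alpha}=\frac{k(9+8\alpha k)}{H_\alpha}\le\frac{9k}{H_\alpha}+\frac{4k^2}h.$$
Also $\sum_vI_v\le n$, and $\mathbb E\sum_vX_v\le\binom k2/h$ by (8).

If no ideal step errs, the cost is at most $\sum_v(X_v+I_v)$. By (5) and (7), the other runs contribute at most $e^{-\lambda}(B_k+k)=O(k^2/h)$ to the expectation. The expected cost is therefore $O(k^2/h+\min\{n,k/H_\alpha\})$. It is also at most $nk$, so it is $O(\Phi)$.

If $\delta=0$, step 2 requires a score of $+\infty$, which a wrong cluster almost surely never has. So the algorithm is correct. Now $\Pr(I_v=1)\le(1-H_0)^{s_i}$, which gives $\mathbb E\sum_vI_v\le\min\{n,k/H_0\}$. The bound (8) is unchanged. ∎

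## 5 Crowd-Cluster with Perfect Oracle: Unknown $f_+,f_-$

Let the alphabet have size $q$. Write $a=\sqrt{f_+}$, $b=\sqrt{f_-}$ and $d=\|a-b\|=\sqrt{2h}$. Call root vectors $\hat a,\hat b$ *accurate* if $\|\hat a-a\|$ and $\|\hat b-b\|$ are both at most $d/20$.

The plug-in likelihood ratio is unreliable on rare symbols. We use instead a robust test of the kind developed by Birgé [12]:
$$\psi(x)=\ln\frac{2\hat a(x)+\hat b(x)}{\hat a(x)+2\hat b(x)},\tag{9}$$
with $\psi(x)=0$ when $\hat a(x)=\hat b(x)=0$.

**Lemma 8.** If $\hat a,\hat b$ are accurate, then the score (9) is $h/8$-separating.

*Proof.* Put $y=\hat a-\hat b$ and $c=\hat a-y/3$. Coordinatewise, $3(1-e^{-\psi})=y/c\ge-3$, where $0/0=0$. Using $a^2=c(2a-c)+(a-c)^2$, we get
$$3\big(1-\mathbb E_{f_+}e^{-\psi}\big)\ge\langle2a-c,y\rangle-3\|a-c\|^2.$$
Accuracy gives $\|y\|\ge0.9d$ and $\|a-\hat a\|\le\|y\|/18$. Since $\hat a,\hat b$ are unit vectors, $\langle\hat a,y\rangle=\|y\|^2/2$. As $2a-c=\hat a+y/3+2(a-\hat a)$, the right side is at least
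$$\Big(\frac12+\frac13-\frac19-3\Big(\frac13+\frac1{18}\Big)^2\Big)\|y\|^2\ge\frac{\|y\|^2}4\ge\frac{3h}8.$$
Exchanging the roles of the two distributions negates $\psi$ and gives the other inequality. ∎

### 5.1 Las Vegas Algorithm

*Proof of Theorem 3, part 1.* Use only steps 1 and 3 of Scan. Before processing $v$, let $\hat a$ and $\hat b$ be the root vectors of the intra-cluster and inter-cluster entries within $[v-1]$, and use the score (9). For an empty list, take any root vector.

This algorithm is always correct, makes at most $nk$ queries, and receives exactly $n-k$ positive answers. It remains to count the negative answers.

The score used at $v$ is independent of the entries $w_{u,v}$ with $u<v$. By Lemma 8 and the calculation (8), the founders and the vertices processed with accurate estimates together receive at most $8\binom k2/h$ negative answers in expectation.

Any other vertex $v$ receives at most $k$ negative answers, and none unless $[v-1]$ meets at least two clusters. In that case both lists have at least $t=v-1-k$ entries. For $t\ge1$, inaccuracy forces $Z+Z'\ge td^2/400$, which by Lemma 3 has probability at most $e^{2q-th/400}$. By (1), the expected number of such vertices is at most $k+1+400(2q+1)/h$. They contribute $O(k^2+kq/h)$ queries. ∎

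### 5.2 Monte Carlo Algorithm

We guess $h$ by repeated halving. One difficulty is that a sample may lie entirely in one giant cluster and so reveal nothing about $f_-$. In that case we read both distributions from whole rows of $W$.

**Algorithm 2.** Let $K$ be a large absolute constant. For $\gamma=\frac12,\frac14,\dots$, put $\eta=\delta\gamma^2$ and $m=\lceil K(q+\ln(1/\eta))/\gamma\rceil$, and perform the following round.

1. Take the vertices in a fresh random order, and cluster each by querying it against the founders of this round. Stop once $m$ vertices have joined existing clusters. If all vertices have been processed, output the clustering.
2. If the sample meets at least two clusters, let $U$ be the sample. Let $\hat a,\hat b$ be the root vectors of its intra-cluster and inter-cluster entries, and put $\hat d=\|\hat a-\hat b\|$.
3. Otherwise, let $u$ be the first sampled vertex, and let $x_v$ be the root vector of the $n-1$ entries in row $v$. Put $\hat d=\max_v\|x_v-x_u\|$ and $C=\{v:\|x_v-x_u\|\le\hat d/2\}$. If $\hat d>0$, let $u'$ be the least vertex outside $C$. Set $\hat a=x_u$, $\hat b=x_{u'}$ and $U=C\cup\{u'\}$, with clusters $C$ and $\{u'\}$.
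4. If $\hat d<2\sqrt\gamma$, go to the next round. Otherwise run Scan$(\psi,\gamma/8,\eta)$ on $V\setminus U$ with the score (9). Merge its clusters with those of $U$, using one query per pair of clusters, and output the result.

The algorithm stops at the latest when $m\ge n$, so it runs in polynomial time. We analyze each round as a separate experiment on $W$, whether or not it is reached. If $k=1$, the law of $W$ does not involve $f_-$; for the correctness proof we then set $f_-=f_+$ and $d=h=0$. The query bound in part 2 is asserted only for $k\ge2$, where $f_-$ occurs in the input.

Let $\xi=1/1600$ and $R=\frac1{20}\max\{d,\sqrt\gamma\}$, so that $R^2=4\xi\max\{d^2,\gamma\}$. In step 3, let $C^*$ be the true cluster of $u$, and put $c_v=a$ for $v\in C^*$ and $c_v=b$ otherwise. Call the round *bad* in either of two cases:

- step 2 is used and $\max\{\|\hat a-a\|,\|\hat b-b\|\}>R$;
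- step 3 is used and $\|x_v-c_v\|>R$ for some $v$.

**Lemma 9.** A round is bad with probability at most $\eta$.

*Proof.* The sample is independent of $W$. In step 2 both lists have at least $m$ entries, so Lemma 3 bounds the probability of the first case by $e^{2q-2\xi\gamma m}$.

For the second case, condition on $u$. If more than $\xi(n-1)$ vertices lie outside $C^*$, then step 3 is used with probability at most $e^{-\xi m}$.

Otherwise, all but a $\xi$ fraction of the entries in each row $v$ have law $c_v^2$. Let $Z$ be the deviation of those entries and $Z'$ that of the rest. The map $p\mapsto\|\sqrt p-c_v\|^2$ is convex, so the triangle inequality gives
$$\|x_v-c_v\|^2\le\frac{Z+2Z'}{n-1}+2\xi d^2.$$
This is at most $R^2$ when $Z+Z'\le\xi\gamma(n-1)$. Step 3 can be used only if $n-1\ge m$. By Lemma 3, some row violates the condition with probability at most
$$n\,e^{2q-\xi\gamma(n-1)/2}\le\frac8{\xi\gamma}\,e^{2q-\xi\gamma m/4}.$$
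For large $K$, the three bounds sum to at most $\eta$. ∎

*Proof of Theorem 3, part 2.* Consider a round that is not bad and reaches step 4. In both cases, $|\hat d-d|\le2R$. This has two consequences.

- If $h<\gamma$, then $\hat d\le1.1\sqrt{2\gamma}<2\sqrt\gamma$, and Scan is not called.
- If $h\ge4\gamma$, then $\hat d\ge0.9\sqrt{8\gamma}>2\sqrt\gamma$, and Scan is called.

*Correctness.* If such a round calls Scan, then $h\ge\gamma$ and $R=d/20$. In step 3, members of $C^*$ then have $\|x_v-x_u\|\le0.1d$, and all other vertices have $\|x_v-x_u\|\ge0.9d$. Since $0.45d\le\hat d/2\le0.55d$, we get $C=C^*$. In both cases, therefore, $U$ is clustered correctly and $\hat a,\hat b$ are accurate. By Lemma 8, $\psi$ is $\gamma/8$-separating.

To apply Lemma 7 we also need independence. Fix the random order. Define $U^*,\psi^*$ in the same way as $U,\psi$, but with $C^*$ in place of $C$. Then $U^*$ is nonrandom, and $\psi^*$ depends only on entries with an endpoint in $U^*$. So $\psi^*$ is independent of the entries within $V\setminus U^*$. By Lemma 7, the probability that $\psi^*$ is $\gamma/8$-separating and Scan errs with it on $V\setminus U^*$ is at most $\eta$.

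A round that is not bad and calls Scan has $(U,\psi)=(U^*,\psi^*)$. Each round thus gives a wrong output with probability at most $2\eta$. The total error is at most $\sum_\gamma2\delta\gamma^2<\delta$.

*Query complexity.* Step 1 costs at most $k(m+k)$ queries, and merging costs $O(k^2)$. With (5), a round always costs
$$O\Big(\frac k\gamma\Big(k+q+\ln\frac1{\gamma\delta}\Big)\Big).$$
The rounds with $\gamma>h/8$ cost $O(k(k+q+\lambda)/h)$ in total. A round with $\gamma\le h/8$ is reached only if the previous round was bad, which has probability at most $4\delta\gamma^2$. These rounds add $O(k(k+q+\lambda))$ to the expectation.

Finally, alternate the queries of Algorithm 2 with those of the Las Vegas algorithm, and return the first output produced. The error is still at most $\delta$. The expected cost is
$$O\big(\min\{nk,\ n+k(k+q)/h,\ k(k+q+\lambda)/h\}\big),$$
which gives the stated bound for $k\geq2$. For $k=1$ the cost is $O(n)$. ∎

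*Proof of Corollary 1.* The hypothesis gives $q\le1/\epsilon$ and $1-h\ge\epsilon$, so Theorem 1 applies. Moreover,
$$2h\le D(f_+\|f_-)\le\sum_x\frac{(f_+(x)-f_-(x))^2}{f_-(x)}\le\frac{8h}\epsilon,$$
and the same holds with the two laws exchanged. Thus $\Delta=\Theta(h)$. By Lemma 1, $H_{1/\lambda}=\Theta(h/\lambda)$ for $\delta>0$, and $H_0=0$. The bounds of Theorems 1 and 3 therefore agree up to a constant factor. ∎

## References

[1] A. Mazumdar and B. Saha. Clustering via crowdsourcing. arXiv:1604.01839, 2016.

[2] A. Mazumdar and B. Saha. Query complexity of clustering with side information. *NIPS*, 2017. arXiv:1706.07719.

[3] N. Vesdapunt, K. Bellare and N. Dalvi. Crowdsourcing algorithms for entity resolution. *PVLDB*, 2014.

[4] A. Mazumdar and B. Saha. A theoretical analysis of first heuristics of crowdsourced entity resolution. *AAAI*, 2017. arXiv:1702.01208.

[5] A. Wald. Sequential tests of statistical hypotheses. *Annals of Mathematical Statistics*, 1945.

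[6] A. Gadde, E. En Gad, S. Avestimehr and A. Ortega. Active learning for community detection in stochastic block models. arXiv:1605.02372, 2016.

[7] S. Basu, M. Mukherjee, L. Oettershagen and S. Thejaswi. Query-limited community recovery in stochastic block models. arXiv:2606.02055, 2026.

[8] J. Xia and Z. Huang. Optimal clustering with noisy queries via multi-armed bandit. *ICML*, 2022. arXiv:2207.05376.

[9] A. Pensia, V. Jog and P.-L. Loh. The sample complexity of simple binary hypothesis testing. arXiv:2403.16981, 2024.

[10] R. Agrawal. Finite-sample concentration of the multinomial in relative entropy. *IEEE Transactions on Information Theory*, 2020. arXiv:1904.02291.

[11] N. Nisan, S. Rudich and M. Saks. Products and help bits in decision trees. *SIAM Journal on Computing*, 1999.

[12] L. Birgé. Robust tests for model selection. *IMS Collections* 9, 2013.
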